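\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Competition with mutual chemorepulsion]{Competition with mutual chemorepulsion: selection, reversal of competitive exclusion and a sharp stability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two Lotka--Volterra competitors, each repelled by a chemical that the other secretes. We prove that a large difference in chemotactic sensitivity overrides the kinetics. On any smooth bounded domain, for generic initial data and arbitrary competition coefficients, the mass of the more sensitive species tends to zero as its sensitivity tends to infinity, and its rival takes over the habitat. In a generic heterogeneous habitat this holds uniformly for all time. In a homogeneous habitat the more sensitive species dies out under strong competition. On a homogeneous interval, under an explicit condition, generic solutions converge to a stable state in which the superior competitor survives only in a thin boundary spike. Finally, for symmetric weak competition, we find the exact range of sensitivities for which the constant coexistence state is globally stable on every domain.
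\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This paper asks whether the way two species avoid each other can decide which of them wins. Three ingredients enter the model.

(1) \emph{Competition}. For the Lotka--Volterra system
\begin{equation}\label{ode}
\dot u=b_1u(1-u-a_1v),\qquad \dot v=b_2v(1-v-a_2u),
\end{equation}
the species coexist if $a_1,a_2<1$ (weak competition), and the winner depends on the initial data if $a_1,a_2>1$ (strong competition). If $a_1<1<a_2$, then $u$ is the superior competitor and every positive solution tends to $(1,0)$. This is \emph{competitive exclusion}.

(2) \emph{Diffusion}. By the comparison principle, adding diffusion in a homogeneous habitat does not save the inferior competitor. In a heterogeneous habitat the carrying capacity $1$ is replaced by a function of $x$, and a species living alone settles at a non-constant equilibrium. See \cite{CC} for this theory.

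(3) \emph{Directed movement}. The idea that mutual avoidance may relieve competition goes back to Shigesada, Kawasaki and Teramoto \cite{SKT}. For a species that climbs a \emph{prescribed} resource gradient, Cantrell, Cosner and Lou \cite{CCL} discovered that strong advection confines it to a small set and leaves room for its rival; see also \cite{CLL}. In that setting the drift is given and the system is monotone. Both properties are lost when the drift is produced by the rival.

\subsection{Two competitors with mutual chemorepulsion}
Let $\Omega\subset\R^n$, $n\ge1$, be a smooth bounded domain. The concentration of the chemical secreted by a density $f$ is $Kf$, where $K=(I-\Delta)^{-1}$ with Neumann boundary conditions. We consider
\begin{equation}\label{sys}
\begin{cases}
\partial_tu=d_1\Delta u+\chi_1\nabla\cdot(u\nabla Kv)+b_1u(r_1-u-a_1v)&\text{in }\Omega\times(0,\infty),\\
\partial_tv=d_2\Delta v+\chi_2\nabla\cdot(v\nabla Ku)+b_2v(r_2-v-a_2u)&\text{in }\Omega\times(0,\infty),\\
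\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,\infty),
\end{cases}
\end{equation}
with non-negative initial data $u_0,v_0\in C(\Ob)$. Here $d_i,a_i,b_i>0$, $\chi_i\ge0$, and $r_1,r_2$ are smooth positive functions on $\Ob$. The habitat is \emph{homogeneous} if $r_1=r_2=1$.

Li and Yao \cite{LY} proved in the homogeneous case that \eqref{sys} has a unique global classical solution for all sensitivities. They also proved that its H\"older norm on $\Ob\times[1,\infty)$ is bounded independently of the data (Theorem 1.1 and Remark 2.2 there). Their proof uses only that $r_1,r_2$ are bounded, so these facts hold for \eqref{sys}. They further showed that both species persist under weak competition, and raised the question of the long-time behavior. In their simulations with large unequal sensitivities, the more sensitive species forms thin spikes, recedes, or is wiped out.

To our knowledge, all existing convergence theorems for \eqref{sys} require the sensitivities to be small compared with the logistic damping, and their conclusion is the one predicted by \eqref{ode}; see \cite{CNT,TMZL,MYY}, and \cite{STW,BW} for models with one chemical. For large sensitivities, stationary patterns have been constructed in related models. Examples are the transition layers of \cite{WGY} for a competition system with direct avoidance, and the linearly stable boundary spikes of \cite{KWX} for the one-species logistic Keller--Segel system. These works do not determine the fate of general initial data.

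\subsection{Our results}
We address the following questions.
\begin{enumerate}
\item[(a)] Who wins when one species is much more sensitive than the other?
\item[(b)] In a homogeneous habitat, can competitive exclusion be overturned forever? If so, what is the final state?
\item[(c)] Up to which sensitivity does \eqref{ode} predict the outcome correctly?
\end{enumerate}

Let $V$ describe the second species living alone:
\begin{equation}\label{kpp}
\partial_tV=d_2\Delta V+b_2V(r_2-V),\qquad \partial_\nu V=0,\qquad V(0)=v_0 .
\end{equation}
If $v_0\not\equiv0$, then $V(t)$ converges uniformly to the unique positive steady state $\theta$ of \eqref{kpp}, see \cite{CC}. We call $w\in C(\Ob)$ \emph{nondegenerate} if
\[
|\nabla Kw|+|w-Kw|>0\quad\text{everywhere in }\Ob .
\]
The nondegenerate initial data form an open dense set, and so do the functions $r_2$ for which $\theta$ is nondegenerate (Lemma \ref{generic}). Our first theorem answers (a).

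\begin{theorem}\label{select}
Let $n\ge1$. Fix the initial data and all coefficients of \eqref{sys} except $\chi_1$, and assume that $v_0$ is nondegenerate. Put $D(t)=\|u(t)\|_{L^1}+\|v(t)-V(t)\|_{L^1}$.
\begin{enumerate}
\item[(i)] For all $0<\tau<T$, we have $\sup_{\tau\le t\le T}D(t)\to0$ as $\chi_1\to\infty$.
\item[(ii)] If $\theta$ is nondegenerate, then $\sup_{t\ge\tau}D(t)\to0$ as $\chi_1\to\infty$, for every $\tau>0$.
\item[(iii)] If $r_1<a_1\theta$ in $\Ob$, then for every sufficiently large $\chi_1$ the solution converges uniformly to $(0,\theta)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) put no restriction on $a_1,a_2$ or on the size of the data. Thus in a generic habitat the less sensitive species takes over for all time, however inferior it is as a competitor. In a homogeneous habitat, (iii) applies whenever $a_1>1$, and it proves the extinction observed in \cite[Section 4.3]{LY} in the limit of large sensitivity. Some condition on the data is needed, since constant data follow \eqref{ode} for every $\chi_1$.

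As in \cite{CCL}, the strongly advected species is confined to the critical set of a potential and is then destroyed by its own logistic damping. The new difficulty is that $u$ acts on the potential $Kv$ and could flatten it. We show that a flat region of measure $\mu$ takes a time of order at least $\mu$ to form, while the damping inside it acts at a rate of order $1/\mu$. This competition is critical, and the damping wins because $\int_0dt/t$ diverges.

A homogeneous habitat is more delicate. There $\theta\equiv1$ is degenerate, so the gradient that suppresses $u$ fades away and must be regenerated by $u$ itself. Our second theorem shows that this happens, and answers (b) on an interval.

\begin{theorem}\label{reverse}
Let $\Omega=(0,L)$, $r_1=r_2=1$ and $a_1<1$, and assume that
\begin{equation}\label{H}
\chi_2(L\coth L-3)<2a_2b_2 .
\end{equation}
\begin{enumerate}
\item[(i)] For all large $\chi_1$, \eqref{sys} has an asymptotically stable positive steady state $(u_s,v_s)$. With $\eps=\chi_1^{-1/3}$ and a constant $\kappa_*>0$, it satisfies $\|u_s\|_{L^1}+\|v_s-1\|_{L^\infty}\le C\eps$ and
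\[
u_s(x)-\sqrt2\,(1-a_1)\exp\Big(-\frac{\kappa_*x^2}{2d_1\eps^2}\Big)\to0\quad\text{uniformly as }\chi_1\to\infty .
\]
\item[(ii)] There is an open dense set $\mathcal G$ of non-negative continuous functions with the following property. If $v_0\in\mathcal G$ and $u_0\not\equiv0$, then for all sufficiently large $\chi_1$, depending on the data, the solution converges uniformly as $t\to\infty$ to $(u_s,v_s)$ or to its reflection under $x\mapsto L-x$.
\end{enumerate}
\end{theorem}

Condition \eqref{H} holds for every $\chi_2$ if $L\le2.98$, and for every $L$ if $\chi_2$ is small. Since $a_2$ may be arbitrarily large, the theorem reverses competitive exclusion: \eqref{ode} predicts $(1,0)$, whereas the solution ends up close to $(0,1)$ in $L^1$. For a homogeneous habitat with $a_1\le1$ that is not covered by Theorem \ref{reverse}, in particular for $n\ge2$, we obtain only the finite-time statement of Theorem \ref{select}(i).

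Our last theorem answers (c) for symmetric weak competition.

\begin{theorem}\label{sharp}
Let $r_1=r_2=1$, $d_i=d$, $b_i=b$, $a_i=a\in(0,1)$ and $\chi_i=\chi$, where $1\le b/d\le\frac{1+a}{1-a}$. Put
\[
\chi_c=\Big(\sqrt{d(1+a)}+\sqrt{b(1-a)}\Big)^2 .
\]
If $\chi\le\chi_c$, then on every smooth bounded domain in every dimension, the state $\frac1{1+a}(1,1)$ is stable and attracts uniformly all solutions with $u_0,v_0\not\equiv0$. If $\chi>\chi_c$, then this state is linearly unstable on all sufficiently large dilates of any given domain.
\end{theorem}

For $d=b=1$, the case analysed in \cite[Section 3]{LY}, we get $\chi_c=2+2\sqrt{1-a^2}$. This is the infimum over all domains of the linear threshold found there. We use the usual logarithmic entropy, as in \cite{BW,TMZL,MYY}. Estimating its cross terms by Young's inequality gives only $\chi<4\sqrt{1-a^2}$, a range that disappears as $a\to1$. To reach $\chi_c$ we exploit the Markov property of $K$.

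\subsection{Organization of the paper}
Theorems \ref{select}, \ref{reverse} and \ref{sharp} are proved in Sections \ref{s2}, \ref{s3} and \ref{s4} respectively. Appendix \ref{app} contains the two genericity lemmas.

\section{Selection of the less sensitive species}\label{s2}

We write $\|\cdot\|_p$ for the $L^p$ norm, $M(t)=\int_\Omega u(t)$ and $\beta=a_2b_2$. The positive constants $c,C$ never depend on $\chi_1$ or on time. The operator $K$ is self-adjoint, preserves positivity, satisfies $\Delta K=K-I$, and is bounded from $L^p$ to $W^{1,p}$ for $1\le p\le\infty$. We use Kato's inequality in the following form: if $\partial_tg=\nabla\cdot(d\nabla g+gX)+f$ with zero flux on $\partial\Omega$, then $\frac d{dt}\int g_+\le\int_{\{g>0\}}f$.

\subsection{Estimates independent of the sensitivity}

\begin{lemma}\label{basic}
The masses of $u$ and $v$ are bounded by $C$, and $e^{-Ct}M(t)$ is non-increasing. For every $s\ge0$,
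\[
\int_s^{s+1}\|u\|_2^2\le CM(s),\qquad \int_s^{s+1}\|v\|_2^2\le C,\qquad \int_s^{s+1}\!\!\int_\Omega u|\nabla Kv|^2\le\frac C{\chi_1}.
\]
\end{lemma}

\begin{proof}
All claims but the last follow from $M'\le CM-b_1\|u\|_2^2$, the inequality $M^2\le|\Omega|\|u\|_2^2$, and their analogues for $v$. Let $J=\int uKv=\int vKu$. Since $\Delta Kv\le Kv$ and $\Delta Ku\le Ku$,
\[
J'=\int\partial_tu\,Kv+\int\partial_tv\,Ku\le CJ-\chi_1\int u|\nabla Kv|^2 .
\]
As $0\le J\le\|u\|_2\|v\|_2$, the integral of $J$ over any unit time interval is bounded. Together with $J'\le CJ$ this gives $J\le C$, and the last claim follows by integration.
\end{proof}

For $f\in L^2(\Omega)$, define the \emph{flat set} $Z(f)=\{x\in\Omega:\nabla Kf(x)=0,\ f(x)=Kf(x)\}$.

\begin{lemma}\label{limit}
Let $(u_j,v_j)$ be the solutions for a sequence $\chi_1\to\infty$, translated in time by arbitrary amounts $s_j\ge0$. A subsequence converges weakly in $L^2(\Omega\times(0,1))$ to a pair $(u^*,v^*)$. For a.e.\ $t$, the function $u^*(t)$ vanishes a.e.\ outside $Z(v^*(t))$.
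\end{lemma}

\begin{proof}
Weak compactness follows from Lemma \ref{basic}. The same lemma shows that $\frac d{dt}\int v_j\varphi$ is bounded in $L^1(0,1)$ for each Neumann eigenfunction $\varphi$. Hence each Fourier coefficient of $v_j$ converges in $L^2(0,1)$. Since $\nabla K$ is compact on $L^2(\Omega)$, we get $\nabla Kv_j\to\nabla Kv^*$ strongly in $L^2(\Omega\times(0,1))$. So $u_j\nabla Kv_j$ converges weakly in $L^1$ to $u^*\nabla Kv^*$. By Lemma \ref{basic} and the Cauchy--Schwarz inequality its $L^1$ norm tends to zero, so $u^*\nabla Kv^*=0$. Finally $\nabla Kv^*(t)\in H^1$, and therefore $Kv^*-v^*=\Delta Kv^*=0$ a.e.\ on the set where $\nabla Kv^*=0$.
\end{proof}

\begin{lemma}\label{flat}
If $w$ is nondegenerate, there is $\eta>0$ such that for $p=1,2$ and all $f\in L^2(\Omega)$,
\[
|Z(f)|\le C\int_\Omega(|f-w|-\eta)_+^p .
\]
\end{lemma}

\begin{proof}
Write $f-w=g_1+g_2$ with $|g_1|\le\eta$ and $|g_2|=(|f-w|-\eta)_+$. On $Z(f)$ we have
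\[
|\nabla Kg_2|+|Kg_2|+|g_2|\ge\min_{\Ob}\big(|\nabla Kw|+|w-Kw|\big)-C\eta\ge c
\]
if $\eta$ is small. Chebyshev's inequality gives the claim.
\end{proof}

To control $v$ near $\theta$, let $z=v/\theta-1\ge-1$, let $z_-=\max\{-z,0\}$, and put
\[
E=\int_\Omega\theta^2\Phi(z),\qquad \Phi(z)=\sqrt{1+z^2}-1,\qquad \|u\|_*=\|Ku\|_{H^1}.
\]
Then $E\le C\min\{\|z\|_1,\|z\|_2^2\}$ and $\|z\|_1\le C(E+\sqrt E)$. Also $\int u\psi\le\|u\|_*\|\psi\|_{H^1}$ for $\psi\in H^1$. Expanding $u$ in eigenfunctions, we see that for every $\lambda>0$,
\begin{equation}\label{ehr}
\|u\|_*^2\le\lambda\|u\|_2^2+C_\lambda M^2 .
\end{equation}

\begin{lemma}\label{entropy}
There is $E_0>0$ such that whenever $E\le E_0$,
\[
E'+c\big(E+\|z\|_2^2+\|z_-\|_{H^1}^2\big)\le C\|u\|_*^2 .
\]
\end{lemma}

\begin{proof}
The equations for $v$ and $\theta$ give
\[
\theta^2\partial_tz=d_2\nabla\cdot(\theta^2\nabla z)+\chi_2\theta\,\nabla\cdot(v\nabla Ku)-b_2\theta^3(1+z)z-\beta\theta^2(1+z)u .
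\]
Multiply by $\Phi'(z)$ and integrate. The first term contributes at most $-c\int\Phi''|\nabla z|^2$, and this integral controls $\|\nabla z_-\|_2^2$. Since $(1+z)^2\Phi''\le2$ and $(1+z)|\Phi'|\le2|z|$, the second term contributes at most
\[
C\|u\|_*\big(\|\sqrt{\Phi''}\,\nabla z\|_2+\|z\|_2\big).
\]
Since $(1+z)z\Phi'\ge\frac12(z^2-z_-^3)\ge0$, the third contributes at most $-c\|z\|_2^2+C\int z_-^3$. The fourth contributes at most $C\int uz_-\le C\|u\|_*\|z_-\|_{H^1}$. With $q=\max\{n,2\}$, the Sobolev inequality and $z_-\le1$ give
\[
\int z_-^3\le\|z_-\|_q\|z_-\|_{2q/(q-1)}^2\le CE^{1/q}\|z_-\|_{H^1}^2 .
\]
This term is absorbed if $E_0$ is small, and Young's inequality finishes the proof.
\end{proof}

\subsection{Collapse of the sensitive species}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{select}}}]
The proof has five steps.

\textbf{Step 1. The flat set grows at most linearly.} Take $\eta$ from Lemma \ref{flat} for $w=v_0$. Choose smooth functions $w_\pm$ with $\partial_\nu w_\pm=0$ and $v_0-\eta\le w_-\le v_0\le w_+\le v_0+\eta$. The functions $g=v-w_\pm$ satisfy
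\[
\partial_tg=\nabla\cdot(d_2\nabla g+\chi_2g\nabla Ku)+d_2\Delta w_\pm+\chi_2\nabla\cdot(w_\pm\nabla Ku)+b_2v(r_2-v-a_2u).
\]
The two middle terms are bounded in $L^1$. The last term is at most $Cv$ everywhere, and is at least $-C(1+u)$ on the set where $v<w_-$. Kato's inequality, applied to $v-w_+$ and to $w_--v$, therefore gives
\begin{equation}\label{lin}
\int_\Omega(|v(t)-v_0|-\eta)_+\le Ct .
\end{equation}
Let $(u^*,v^*)$ be a limit from Lemma \ref{limit} with $s_j=0$. The left side of \eqref{lin} is convex in $v$, so \eqref{lin} holds for $v^*$ at a.e.\ time. By Lemma \ref{flat}, $|Z(v^*(t))|\le Ct$.

\textbf{Step 2. The mass collapses.} Let $M^*(t)=\int u^*(t)$. Since $u^*(t)$ lives on $Z(v^*(t))$, we have $M^*(t)^2\le Ct\|u^*(t)\|_2^2$. Hence
\[
\int_0^1\frac{M^*(t)^2}{t}\,dt<\infty .
\]
As $e^{-Ct}M^*(t)$ is non-increasing, this forces $M^*=0$. Thus $\int_0^1M\to0$ as $\chi_1\to\infty$. By the monotonicity of $e^{-Ct}M$, we conclude that $M\to0$ uniformly on $[\tau,T]$.

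\textbf{Step 3. Proof of (i).} The difference $g=v-V$ satisfies
\[
\partial_tg=\nabla\cdot(d_2\nabla g+\chi_2g\nabla Ku)+b_2g(r_2-v-V-a_2u)+\chi_2\nabla\cdot(V\nabla Ku)-\beta uV .
\]
Since $V\le C$ and $\|\nabla V\|_\infty\le C(1+t^{-1/2})$, Kato's inequality gives
\[
\tfrac d{dt}\|g\|_1\le C\|g\|_1+C(1+t^{-1/2})M .
\]
Step 2, dominated convergence and Gr\"onwall's lemma prove (i).

\textbf{Step 4. Proof of (ii).} Let $\delta>0$ be small. In this step $o(\delta)$ refers to the limit $\delta\to0$ and is uniform in $\chi_1$. Choose $T$ such that $\|V(t)-\theta\|_\infty\le\delta^2$ for $t\ge T$. By (i), for large $\chi_1$ we have $E(T)\le C\delta^2$ and $M<\delta$ on $[T,T+1]$. Let $t_1\in(T+1,\infty]$ be the first time after $T$ at which $M=\delta$.

By Lemma \ref{basic} and \eqref{ehr}, the integral of $\|u\|_*^2$ over any unit subinterval of $[T,t_1]$ is at most $C\lambda\delta+C_\lambda\delta^2$ for every $\lambda>0$. So it is $o(\delta)$, and Lemma \ref{entropy} gives $E=o(\delta)$ on $[T,t_1)$. If $t_1<\infty$, the two lemmas also give
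\[
\int_{t_1-1}^{t_1}\|v-\theta\|_2^2=o(\delta),\qquad \int_{t_1-1}^{t_1}\|u\|_2^2\le C\delta,\qquad \int_{t_1-1}^{t_1}M\ge c\delta .
\]
Suppose that $t_1<\infty$ along a sequence $\chi_1\to\infty$, and apply Lemma \ref{limit} with $s_j=t_1-1$. The three bounds pass to the limit. Lemma \ref{flat} with $w=\theta$ and $p=2$ yields
\[
c\delta\le\int_0^1\!\!\int_\Omega u^*\le\|u^*\|_{L^2(\Omega\times(0,1))}\Big(\int_0^1|Z(v^*(t))|\,dt\Big)^{1/2}=o(\delta),
\]
which is false for small $\delta$. So $t_1=\infty$ for all large $\chi_1$, and then $D\le C\sqrt\delta$ on $[T,\infty)$. Together with (i), this proves (ii).

\textbf{Step 5. Proof of (iii).} Now $r_1-a_1v\le-c+Cz_-$, so
\[
M'\le-cM-b_1\|u\|_2^2+C\|u\|_*\|z_-\|_{H^1}.
\]
We add the inequality of Lemma \ref{entropy}, and use Young's inequality and \eqref{ehr} with small $\lambda$. This gives $(M+E)'\le-c(M+E)+CM^2$ while $E\le E_0$. Hence $M+E$ decays exponentially once it falls below a threshold that does not depend on $\chi_1$. By (i) and $V\to\theta$, this happens for all large $\chi_1$. The H\"older bounds upgrade the convergence from $L^1$ to $L^\infty$.
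\end{proof}

\section{Reversal of competitive exclusion on an interval}\label{s3}

In this section the hypotheses of Theorem \ref{reverse} are in force. We write $\chi=\chi_1$, $k=\pi/L$, $e_1(x)=\sin kx$ and
\[
\phi=1-v,\qquad y=\partial_xKv,\qquad W(x,t)=\int_x^Lu,\qquad R=\frac{\|u\|_2^2}{M^2}.
\]
Note that $y_x=\phi-K\phi$, and that $u$ drifts to the left where $y>0$. Constants may depend on an upper bound for $v$. In Sections \ref{s32} and \ref{s33} we have $v\le2$, so there they do not depend on the data.

\subsection{Preliminary estimates}

\emph{The deviation $\phi$.} In one dimension $\|Ku\|_{W^{1,\infty}}\le CM$. We have
\begin{equation}\label{phieq}
\phi_t=d_2\phi_{xx}-b_2\phi+b_2\phi^2+\beta uv-\chi_2(v\,\partial_xKu)_x .
\end{equation}
The Neumann heat semigroup maps $L^1$, and derivatives of bounded functions, into $C^{1/2}$ with norms integrable near $t=0$. So Duhamel's formula gives
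\begin{equation}\label{phi}
\|\phi(t)\|_\infty\le e^{-b_2(t-s)}\|\phi(s)\|_\infty+C\sup_{[s,t]}\big(\|\phi\|_\infty^2+M\big).
\end{equation}
It also bounds a H\"older norm of $\phi$ on $[0,L]\times[t-\frac12,t]$ by $C\sup_{[t-1,t]}(\|\phi\|_\infty+M)$.

\emph{The mass.} We have
\begin{equation}\label{mass}
M'=b_1M(1-RM)-a_1b_1\int uv,\qquad R'\le-cR^3+C(1+\chi\|y_x\|_\infty)R .
\end{equation}
For the second formula, use
\[
\frac d{dt}\|u\|_2^2\le-2d_1\|u_x\|_2^2+(\chi\|y_x\|_\infty+2b_1)\|u\|_2^2-2b_1\int u^3 .
\]
Then apply Nash's inequality $\|u\|_2^6\le C\|u\|_{H^1}^2M^4$, and cancel the term coming from $M'$ by means of $\|u\|_2^4\le M\int u^3$.

\emph{The drift.} Let $K_D=(I-\partial_x^2)^{-1}$ with Dirichlet conditions, and let $S_1(x)=\sinh(L-x)/\sinh L$. The function $p=\partial_xKu$ solves $p-p_{xx}=-W_{xx}$ and vanishes at both ends. Hence $p=-MS_1+(I-K_D)W$. Applying $\partial_xK$ to the equation for $v$, we obtain
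\begin{equation}\label{yeq}
y_t=d_2y_{xx}-b_2y+MS+\mathcal E,\qquad y(0,t)=y(L,t)=0 .
\end{equation}
Here $S=\mathcal BS_1$ with $\mathcal B=\beta I+\chi_2(I-K_D)$, and
\begin{equation}\label{err}
\mathcal E=-\mathcal B(I-K_D)W+\partial_xK(\beta u\phi-b_2\phi^2)+\chi_2(I-K_D)(\phi p).
\end{equation}
Since $\partial_xK$ annihilates constants and the oscillation of $\phi$ is at most $C\|y\|_{C^1}$,
\begin{equation}\label{err2}
\|\mathcal E\|_2\le C\|W\|_2+C\|\phi\|_\infty(\|y\|_{C^1}+M).
\end{equation}
A direct computation gives
\[
K_DS_1=\tfrac12\big(L\coth L-(L-x)\coth(L-x)\big)S_1\le\tfrac12(L\coth L-1)S_1 .
\]
Therefore \eqref{H} implies $S\ge cS_1\ge ce_1$. This is the only use of \eqref{H}.

Let $P_t$ be the Dirichlet semigroup of $d_2\partial_x^2-b_2$. It preserves positivity, and $P_te_1=e^{-\omega t}e_1$ with $\omega=b_2+d_2k^2$. We use the following standard bounds:
\begin{equation}\label{semi}
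\begin{gathered}
\|P_tf\|_{C^1}\le Ct^{-3/4}e^{-b_2t}\|f\|_2;\\
\|P_tf\|_{C^1}\le C\|f\|_{C^1}\ \text{ and }\ |f|\le C\|f\|_{C^1}e_1\quad\text{if }f(0)=f(L)=0;\\
P_1f\ge c\langle f,e_1\rangle e_1\ \text{ and }\ \|P_1f\|_{C^1}\le C\langle f,e_1\rangle\quad\text{if }f\ge0 .
\end{gathered}
\end{equation}

\emph{The tail.} Integrating the equation for $u$ gives $W_t\le d_1W_{xx}+\chi yW_x+b_1W$. We compare $W$ with
\[
\Psi_\Lambda(x)=\cos\tfrac{kx}2\;e^{-\Lambda(1-\cos kx)} .
\]

\begin{lemma}\label{barrier}
Let $\Lambda\ge2b_1/(d_1k^2)$ and $\mu_0,\mu_1,\mu_2\ge0$. Suppose that on $[s,t]$ we have $\chi y\ge4d_1k\Lambda e_1$ and
\[
F_t\le d_1F_{xx}+\chi yF_x+b_1F+\mu_2\Lambda\Psi_\Lambda,\qquad F|_{x=0}\le\mu_1,\qquad F|_{x=L}=0 .
\]
If $F(s)\le\mu_0\Psi_\Lambda$, then $F(t)\le\big(\mu_0e^{-d_1k^2\Lambda(t-s)/2}+\mu_1+C\mu_2\big)\Psi_\Lambda$.
\end{lemma}

\begin{proof}
For $\Psi=\Psi_\Lambda$ we compute
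\[
\frac{\Psi'}\Psi=-\frac k2\tan\frac{kx}2-\Lambda ke_1\le0,\qquad
\frac{\Psi''}\Psi=-\frac{k^2}4+\Lambda k^2(1-2\cos kx)+\Lambda^2k^2e_1^2 .
\]
As $e_1\tan\frac{kx}2=1-\cos kx$, it follows that $d_1\Psi''+\chi y\Psi'\le-d_1k^2\Lambda\Psi$. So the claimed bound is a supersolution.
\end{proof}

\subsection{A trapping region}\label{s32}
Put $A=\langle y,e_1\rangle$, and consider the conditions
\begin{gather}
y\ge\eta Ae_1,\qquad \|y\|_{C^1}\le A/\eta,\tag{T1}\\
W\le BA\Psi_\Lambda,\tag{T2}\\
\|\phi\|_\infty\le\delta,\qquad \chi^{-2/3}\le M\le\delta^2,\qquad R\le\chi^{3/5}.\tag{T3}
\end{gather}

\begin{proposition}\label{trap}
Choose successively $B$ large, $\eta$ small, $\delta$ small and $\Lambda$ large. There is $c_0>0$ such that the following holds for all large $\chi$. If \textup{(T1)--(T3)} hold at time $t_0$, then they hold at time $t_0+1$, even with $(2\eta,B/2)$ in place of $(\eta,B)$. Moreover, on $[t_0,t_0+1]$,
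\begin{equation}\label{trapped}
y\ge c_0Me_1,\qquad \|\phi\|_\infty\le2\delta,\qquad M\ge\chi^{-2/3}.
\end{equation}
\end{proposition}

\begin{proof}
Let $I=[t_0,t_0+1]$, $A_0=A(t_0)$ and $A_1=A(t_0+1)$. In this proof $c,C$ do not depend on $B,\eta,\delta,\Lambda$.

\textbf{Step 1. Bounds on $\phi$, $R$ and $M$.} On $I$ we have $M\le e^{b_1}\min\{\delta^2,BA_0\}$. For small $\delta$, \eqref{phi} gives $\|\phi\|_\infty\le2\delta$ on $I$ and $\|\phi(t_0+1)\|_\infty\le\delta$. By \eqref{mass}, $R'<0$ when $R=\chi^{3/5}$, so $R\le\chi^{3/5}$ on $I$. When $M=\chi^{-2/3}$ we then have $RM\le\chi^{-1/15}$, and so $M'>0$ provided $a_1(1+2\delta)<1$ and $\chi$ is large. Thus $M\ge\chi^{-2/3}$ on $I$. Note also that $\chi A_0\ge\chi^{1/3}/B$.

\textbf{Step 2. The drift keeps its sign.} We claim that on $I$,
\begin{equation}\label{boot}
y\ge\tfrac12\eta e^{-\omega}A_0e_1,\qquad \|y\|_{C^1}\le C_*A_0,
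\end{equation}
where $C_*$ is a large multiple of $B+1/\eta$. As long as \eqref{boot} holds, Lemma \ref{barrier} applies for large $\chi$ and gives
\begin{equation}\label{Wb}
W\le CBA_0\Psi_\Lambda .
\end{equation}
By \eqref{err2}, $\|\mathcal E\|_2\le\eps_0A_0$ with $\eps_0=C(B\|\Psi_\Lambda\|_2+\delta C_*)$. The choice of $\delta$ and $\Lambda$ makes $\eps_0$ as small as we wish. Duhamel's formula reads
\begin{equation}\label{duh}
y(t)=P_{t-t_0}y(t_0)+\int_{t_0}^tM(s)P_{t-s}S\,ds+\tilde e(t),\qquad \|\tilde e\|_{C^1}\le C\eps_0A_0 .
\end{equation}
The sum of the first two terms is at least $\eta e^{-\omega}A_0e_1$, and its $C^1$ norm is at most $C(B+1/\eta)A_0$. Since $|\tilde e|\le C\eps_0A_0e_1$, both bounds in \eqref{boot} improve. So \eqref{boot} and \eqref{Wb} hold on all of $I$, and \eqref{trapped} follows.

\textbf{Step 3. Recovery of (T1) and (T2).} Let $N=\int_IM$. At $t=t_0+1$, formulas \eqref{duh} and \eqref{semi} give
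\[
y\ge c(A_0+N)e_1,\qquad c(A_0+N)\le A_1\le C(A_0+N),\qquad \|y\|_{C^1}\le C(1+B)A_0 .
\]
This yields (T1) with $2\eta$, if $\eta$ is small in terms of $B$. Since $M'\le b_1M$, we have $M\le CN$ on the second half of $I$. Lemma \ref{barrier} on that half, together with \eqref{Wb}, gives
\[
W(t_0+1)\le C\big(N+BA_0e^{-d_1k^2\Lambda/4}\big)\Psi_\Lambda\le CA_1\Psi_\Lambda
\]
for large $\Lambda$. This is (T2) with $B/2$, if $B\ge2C$.

\textbf{Step 4. The mass stays small.} We have $A_0\le C\delta$. So for large $\Lambda$, \eqref{Wb} gives $W(\delta^2/5,t)\le\delta^2/2$ on $I$. If $M=\delta^2$ at some time, then half of the mass lies in $[0,\delta^2/5]$. Hence $\|u\|_2^2\ge\frac54M$ and $M'<0$. Therefore $M\le\delta^2$ on $I$.
\end{proof}

\subsection{Entire solutions in the trap}\label{s33}
We call a bounded solution \emph{trapped} if it is defined for all $t\in\R$ and always satisfies \eqref{trapped}. Let $\eps=\chi^{-1/3}$ and $g(s)=\partial_x(P_sS)(0)$. By \eqref{semi} and $S\ge ce_1$, the function $g$ is positive and integrable on $(0,\infty)$. Put
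\[
\gamma=\int_0^\infty g,\qquad m_*=\Big(\frac{\pi d_1(1-a_1)^2}{\gamma}\Big)^{1/3},\qquad \kappa_*=\gamma m_* .
\]

\begin{proposition}\label{unique}
For large $\chi$ there is at most one trapped solution. If it exists, it is stationary and obeys the estimates of Theorem \ref{reverse}\textup{(i)}.
\end{proposition}

\begin{proof}
Below, $o(1)$ refers to $\chi\to\infty$ and is uniform in $t$ and over all trapped solutions.

\textbf{Step 1. The size of the mass.} Let $M_+=\sup_tM$ and $M_-=\inf_tM$. Letting $s\to-\infty$ in \eqref{phi} and using that $\delta$ is small, we get $\|\phi\|_\infty\le CM_+$. Then \eqref{mass} gives $R\le C(\chi M_+)^{1/2}$ and $M'\ge b_1M(c-RM)$. Since these hold for all $t\in\R$ and $M_->0$, we obtain
\[
M_-\ge c(\chi M_+)^{-1/2}.
\]
Lemma \ref{barrier} with $\Lambda_1=c\chi M_-$ and $s\to-\infty$ gives $W\le M_+\Psi_{\Lambda_1}$. So whenever $M\ge M_+/2$, half of the mass lies in $[0,C\Lambda_1^{-1/2}]$, and $R\ge c\Lambda_1^{1/2}$. From $M'\le b_1M(1-RM)$ we deduce
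\[
M_+\le C(\chi M_-)^{-1/2}.
\]
The two inequalities imply $M_+\le CM_-$. Hence
\begin{equation}\label{size}
c\eps\le M\le C\eps,\qquad \|\phi\|_\infty+\|y\|_{C^1}\le C\eps,\qquad R\le C/\eps,\qquad W\le C\eps e^{-cx^2/\eps^2}.
\end{equation}
Moreover $\phi/\eps$, and hence $y_x/\eps$, is uniformly H\"older continuous in $(x,t)$.

\textbf{Step 2. The shape of the spike.} In the variables $\xi=x/\eps$ and $\tau=t/\eps^2$,
\[
u_\tau=(d_1u_\xi+\eps^{-2}yu)_\xi+\eps^2b_1u(1-u-a_1v).
\]
The coefficient $\eps^{-2}y$ vanishes at both ends and has bounded $\xi$-derivative. We reflect at the ends and use interior parabolic estimates \cite{LSU} on cylinders of radius $(1+\xi)^{-1}$: first the local maximum estimate for subsolutions, then the $C^{1,\alpha}$ estimate. Together with the bound on $W$, they give
\begin{equation}\label{gauss}
u+|u_\xi|\le Ce^{-c\xi^2},
\end{equation}
and local compactness. Put
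\[
m(t)=\frac{M(t)}\eps,\qquad \kappa(t)=\frac{y_x(0,t)}\eps\in[c,C],\qquad \Gamma_\kappa(\xi)=\sqrt{\frac{2\kappa}{\pi d_1}}\,e^{-\kappa\xi^2/(2d_1)} .
\]
We claim that
\begin{equation}\label{shape}
u=m(t)\Gamma_{\kappa(t)}+o(1)\quad\text{in }L^1(d\xi)\cap L^\infty .
\end{equation}
Take any sequence of trapped solutions with $\chi\to\infty$, centred at arbitrary times. Along a subsequence, $m$ and $\kappa$ at these times converge, and $u$ converges to a solution of $u_\tau=(d_1u_\xi+\kappa\xi u)_\xi$ for $\xi>0$, $\tau\in\R$. The limit has zero flux at $\xi=0$, mass $m$, and Gaussian decay. The function $m\Gamma_\kappa$ is one such solution.

There is no other. Indeed, let $F$ be the integral over $(\xi,\infty)$ of the difference of two of them. Then
\[
F_\tau=d_1F_{\xi\xi}+\kappa\xi F_\xi,\qquad F|_{\xi=0}=0,\qquad |F|\le Ce^{-c\xi^2}.
\]
For small $\alpha>0$, the function $Ce^{-\alpha\xi^2-2d_1\alpha(\tau-\tau_0)}$ is a supersolution. Letting $\tau_0\to-\infty$ gives $F=0$, which proves \eqref{shape}.

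\textbf{Step 3. The limiting mass.} By \eqref{err2} and \eqref{size}, $\|\mathcal E\|_2\le C\eps^{3/2}$. Also $\int_0^\infty\Gamma_\kappa^2=\sqrt{\kappa/(\pi d_1)}$. So \eqref{yeq}, \eqref{mass} and \eqref{shape} give
\[
\kappa(t)=\int_0^\infty g(s)m(t-s)\,ds+o(1),\qquad m'=b_1m\Big(1-a_1-m\sqrt{\frac{\kappa}{\pi d_1}}\Big)+o(1).
\]
Let $m_\pm=M_\pm/\eps$. We evaluate the second relation along times at which $m\to m_\pm$ and $m'\to0$, and find
\[
m_+\sqrt{m_-}\le m_*^{3/2}+o(1),\qquad m_-\sqrt{m_+}\ge m_*^{3/2}-o(1).
\]
Hence $m=m_*+o(1)$ and $\kappa=\kappa_*+o(1)$. Therefore $u=U+o(1)$, where
\[
U=m_*\Gamma_{\kappa_*}=\sqrt2\,(1-a_1)e^{-\kappa_*\xi^2/(2d_1)} .
\]

\textbf{Step 4. Uniqueness.} Let $(u,v)$ and $(\tilde u,\tilde v)$ be trapped, and let $N=\eps^{-1}\sup_t\|u-\tilde u\|_{L^1(dx)}$. Subtract the two copies of \eqref{phieq} and use Duhamel's formula with \eqref{size}. This shows that $v-\tilde v$ is bounded by $C\eps N$, both in $L^\infty$ and in a H\"older norm. So it suffices to exclude $N>0$. In that case put
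\[
(f,h,z)=N^{-1}(u-\tilde u,\ v-\tilde v,\ y-\tilde y).
\]
Then $h/\eps$ and $z_x/\eps$ are bounded and uniformly H\"older continuous, and
\begin{equation}\label{feq}
f_\tau=(d_1f_\xi+\eps^{-2}yf+\eps^{-2}z\tilde u)_\xi+\eps^2b_1\big[f(1-u-\tilde u-a_1v)-a_1\tilde uh\big].
\end{equation}
By \eqref{gauss}, the terms not containing $f$ are at most $Ce^{-c\xi^2}$ in absolute value. By Kato's inequality, $F=\int_x^L|f|\,dx$ therefore satisfies the hypotheses of Lemma \ref{barrier} in the weak sense. Here the parameter of the lemma is a small multiple of $\eps^{-2}$, and $\mu_1=\eps$, $\mu_2=C\eps$. Letting $s\to-\infty$ gives $F\le C\eps e^{-c\xi^2}$. Interior estimates then give $|f|+|f_\xi|\le Ce^{-c\xi^2}$.

Let $\mu(t)=\int f\,d\xi$ and $\zeta(t)=z_x(0,t)/\eps$. As in Step 2, limits of $f$ solve $f_\tau=(d_1f_\xi+\kappa_*\xi f+\zeta\xi U)_\xi$ with constant $\zeta$, and they are determined by their mass. Differentiating $d_1\Gamma_\kappa'+\kappa\xi\Gamma_\kappa=0$ in $\kappa$ produces a stationary solution. Therefore
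\begin{equation}\label{fshape}
f=\mu\,\Gamma_{\kappa_*}+m_*\zeta\,\partial_\kappa\Gamma_\kappa|_{\kappa=\kappa_*}+o(1)\quad\text{in }L^1(d\xi).
\end{equation}
Since $m_*\sqrt{\kappa_*/(\pi d_1)}=1-a_1$, this gives $2\int Uf\,d\xi=(1-a_1)(2\mu+\frac\zeta{2\gamma})+o(1)$. Integrating \eqref{feq} and returning to the time $t$, we find
\[
\mu'=b_1(1-a_1)\mu-2b_1\int Uf\,d\xi+o(1)=-b_1(1-a_1)\Big(\mu+\frac\zeta{2\gamma}\Big)+o(1).
\]
On the other hand, \eqref{err} and the bounds on $F$ and $h$ show that $\|\mathcal E-\tilde{\mathcal E}\|_2\le C\eps^{3/2}N$. So \eqref{yeq} gives
\[
\zeta(t)=\int_0^\infty g(s)\mu(t-s)\,ds+o(1).
\]
It follows that $\sup|\mu|\le\frac1{2\gamma}\sup|\zeta|+o(1)\le\frac12\sup|\mu|+o(1)$. Thus $\mu$ and $\zeta$ are $o(1)$, and \eqref{fshape} contradicts $\sup_t\|f\|_{L^1(d\xi)}=1$ for large $\chi$.

Finally, the time translates of a trapped solution are trapped. So the unique trapped solution is stationary.
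\end{proof}

\subsection{Convergence to the spike}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{reverse}}}]
By Lemma \ref{mode}, $e^{\omega t}V_x\to\alpha(v_0)e_1$ in $C^1$ as $t\to\infty$. Let $\mathcal G$ be the set of nondegenerate $v_0\ge0$ with $\alpha(v_0)\ne0$. It is open and dense by Lemmas \ref{generic} and \ref{mode}. Fix $v_0\in\mathcal G$ and $u_0\not\equiv0$. After a reflection, we may assume that $\alpha(v_0)>0$.

\textbf{Step 1. Entering the trap.} In this step constants may depend on the data. The function $Y=\partial_xKV=K_DV_x$ satisfies $Y/\langle Y,e_1\rangle\to\frac2Le_1$ in $C^1$. We take $\eta$ so small that $e_1$ satisfies (T1) strictly. Let $T'=6/(d_1k^2)$. Fix $T>T'+1$ such that $\|1-V(T)\|_\infty\le\delta/2$ and $Y$ satisfies (T1) strictly on $[T-T',T]$.

Since $\|Ku\|_\infty\le C$, the maximum principle gives $v\le C$, and then $u\le C\chi$. By Theorem \ref{select}(i) and the H\"older bound on $\phi$, we have $M\to0$ and $v\to V$ uniformly on $[T-T',T]$ as $\chi\to\infty$. Hence $y\to Y$ in $C^1$ there. This gives (T1) at time $T$, as well as the bounds $\|\phi\|_\infty\le\delta$ and $M\le\delta^2$. By \eqref{mass}, we have $R\le C\chi^{1/2}$ and $(1/M)'\le C/M+b_1R$. So $M(T)\ge c\chi^{-1/2}$, and (T3) holds at time $T$.

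For (T2), we use Lemma \ref{barrier} on $[T-T',T]$ with the parameter $\Lambda_2=\chi^{1/2}$. This is allowed because $y\ge ce_1$ on that interval. Initially $W\le C\chi(L-x)\le C\chi e^{2\Lambda_2}\Psi_{\Lambda_2}$. Therefore
\[
W(T)\le\Big(C\chi e^{-\Lambda_2}+\sup_{[T-T',T]}M\Big)\Psi_{\Lambda_2}=o(1)\Psi_\Lambda .
\]
Since $A(T)\ge c$, condition (T2) holds for large $\chi$.

\textbf{Step 2. Convergence and stability.} Fix a large $\chi$. By Proposition \ref{trap}, the bounds \eqref{trapped} hold for all $t\ge T$. By the H\"older bounds of \cite{LY}, every sequence of translates by times tending to infinity has a subsequence converging to a trapped solution. Proposition \ref{unique} now shows that the steady state $(u_s,v_s)$ exists, has the stated form, and is the limit of the solution.

By Proposition \ref{trap} and \eqref{size}, $(u_s,v_s)$ satisfies (T1)--(T3) with room to spare. So all data uniformly close to it satisfy these conditions, and their solutions converge to it. Suppose it were not stable. Then solutions starting arbitrarily close to it would be at a fixed positive distance from it at times $t_j$, and $t_j\to\infty$ by continuous dependence. Their translates by $t_j$ would converge along a subsequence to a second trapped solution, contradicting Proposition \ref{unique}.
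\end{proof}

\section{The sharp threshold in the weak competition regime}\label{s4}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{sharp}}}]
We multiply $u$ and $v$ by $1+a$ and time by $d$, keeping the same letters, so that the steady state becomes $(1,1)$. Put
\[
\kappa=\frac\chi{d(1+a)},\qquad q=\frac bd\ge1,\qquad s=\sqrt{q\,\frac{1-a}{1+a}}\in(0,1].
\]
Then $\chi=\chi_c$ corresponds to $\kappa=(1+s)^2$. The operator $\mathcal L=I-K=-\Delta K$ multiplies a Neumann eigenfunction with eigenvalue $\lambda$ by $\ell=\lambda/(1+\lambda)$.

\textbf{Step 1. The entropy.} For $t>0$ both densities are positive, and we may define
\[
\sigma=\frac{u+v}2-1,\qquad m=\frac{u-v}2,\qquad P=\frac12\log\frac uv,\qquad Q=\frac12\log(uv).
\]
For $H=\frac12\int(u+v-2-\log(uv))\ge0$, integration by parts gives
\begin{equation}\label{diss}
-H'=\Big(\|\nabla Q\|_2^2+\kappa\langle\mathcal LQ,\sigma\rangle+q\|\sigma\|_2^2\Big)+\Big(\|\nabla P\|_2^2-\kappa\langle\mathcal LP,m\rangle+s^2\|m\|_2^2\Big).
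\end{equation}
We claim that $-H'\ge c\|\sigma\|_2^2$ for $0\le\kappa\le(1+s)^2$. The right side of \eqref{diss} is affine in $\kappa$, and the claim is clear for $\kappa=0$. So we may take $\kappa=(1+s)^2$. Since $\lambda\ge4\ell^2$, the first bracket is at least $(q-\kappa^2/16)\|\sigma\|_2^2$.

\textbf{Step 2. The Markov property.} The identity
\[
\lambda-(1-s^2)\ell-\kappa\ell^2=\frac{\lambda(\lambda-s)^2}{(1+\lambda)^2}
\]
gives $\|\nabla P\|_2^2\ge(1-s^2)\langle\mathcal LP,P\rangle+\kappa\|\mathcal LP\|_2^2$. Let $T=\tanh P$ and $h=T+\frac s3T^3$. Then $dh/dP=(1+sT^2)(1-T^2)\le1$, so $P-h$ is a non-decreasing function of $P$. The kernel of $K$ is symmetric and non-negative, and $K1=1$. Hence
\[
\langle\mathcal Lf,g\rangle=\frac12\iint K(x,x')\big(f(x)-f(x')\big)\big(g(x)-g(x')\big)\,dx\,dx',
\]
which shows that $\langle\mathcal LP,P\rangle\ge\langle\mathcal LP,h\rangle$. We insert this and minimize pointwise over the value of $\mathcal LP$. The second bracket in \eqref{diss} is then at least
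\[
\int\Big(s^2m^2-\frac14\big((1+s)m-(1-s)h\big)^2\Big)=-\frac{1-s}4\int(m-h)\big((1+3s)m-(1-s)h\big).
\]

\textbf{Step 3. A pointwise inequality.} We have $m=(1+\sigma)T$ and $h=(1+\eta)T$, where $\eta=sT^2/3$. Put $G=4s-2(1+s)\eta\ge0$. The last integrand equals
\[
T^2\big[(1+3s)\sigma^2+G\sigma-\eta\big(4s-(1-s)\eta\big)\big]\le T^2\big[(1+3s)\sigma^2+G(\sigma-\eta)\big].
\]
Since $T^2(\sigma-\eta)\le\frac3{4s}\sigma^2$, this is at most $(3+\frac{1+5s}2T^2)\sigma^2\le\frac{7+5s}2\sigma^2$. Altogether,
\[
-H'\ge\Big(q-\frac{(1+s)^4+2(1-s)(7+5s)}{16}\Big)\|\sigma\|_2^2\ge\Big(q-\frac{15+s^4}{16}\Big)\|\sigma\|_2^2 .
\]
The coefficient is positive, because $q\ge1\ge s$ and $q>s^2$. This proves the claim.

\textbf{Step 4. Conclusion.} We now have $\int_1^\infty\|\sigma\|_2^2\,dt<\infty$, so the H\"older bounds give $\sigma\to0$ uniformly. The identity
\[
\frac d{dt}\int\sigma=-q\int(1+\sigma)\sigma-s^2\int m^2
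\]
then shows that $\int_t^{t+1}\|m\|_2^2\to0$. Hence $m\to0$ uniformly as well. Stability follows from the monotonicity of $H$, the H\"older bounds for $t\ge1$, and continuous dependence on $[0,1]$.

For the converse, a perturbation $(\varphi,-\varphi)$ with $-\Delta\varphi=\lambda\varphi$ grows at the rate $\kappa\ell-\lambda-s^2$ under the linearized flow. If $\kappa>(1+s)^2$, this rate is positive on an open interval around $\lambda=s$. By Weyl's law, the ratio of consecutive Neumann eigenvalues of a domain tends to $1$. So all large dilates of the domain have an eigenvalue in that interval.
\end{proof}

\appendix
\section{Genericity}\label{app}

\begin{lemma}\label{generic}
In the uniform norm, the nondegenerate functions are open and dense among the non-negative continuous functions. The functions $r_2$ for which $\theta$ is nondegenerate are open and dense among the smooth positive functions.
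\end{lemma}

\begin{proof}
The map $K:C(\Ob)\to C^1(\Ob)$ is continuous. Also $\theta$ depends continuously on $r_2$, by comparison with constant multiples of $\theta$. This gives openness.

Let $X$ be the space of smooth $\zeta$ with $\partial_\nu\zeta=\partial_\nu\Delta\zeta=0$ on $\partial\Omega$. As $\zeta$ ranges over $X$, the function $w=\zeta-\Delta\zeta$ ranges over all smooth functions with $\partial_\nu w=0$, and these are dense in $C(\Ob)$. Moreover, $r_2=\theta-d_2\Delta\theta/(b_2\theta)$ depends continuously on $\theta\in C^2$. So it suffices to approximate each $\zeta\in X$ in $C^4$ by elements of $X$ whose gradient and Laplacian have no common zero.

The normal derivatives of orders $0$ to $3$ of a smooth function can be prescribed freely on $\partial\Omega$. Hence there are finitely many $\psi_i\in X$ such that the vectors $(\nabla\psi_i,\Delta\psi_i)$ span $T_x\partial\Omega\times\R$ at every $x\in\partial\Omega$. This space has dimension $n>\dim\partial\Omega$. By Sard's theorem, for almost all coefficients $\alpha_i$, the function $\zeta+\sum\alpha_i\psi_i$ has no such common zero on $\partial\Omega$, and hence none near $\partial\Omega$. On the remaining compact subset of $\Omega$ we repeat the argument with $\psi_i\in C_c^\infty(\Omega)$, using $n+1>\dim\Omega$.
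\end{proof}

\begin{lemma}\label{mode}
Let $\Omega=(0,L)$, $r_2=1$ and $0\le v_0\not\equiv0$. Then $e^{\omega t}V_x\to\alpha(v_0)e_1$ in $C^1$ as $t\to\infty$, and the set $\{\alpha\ne0\}$ is open and dense.
\end{lemma}

\begin{proof}
We have $|1-V|\le Ce^{-b_2t/2}$, locally uniformly in $v_0$. The function $p=e^{\omega t}V_x$ vanishes at both ends and solves
\[
p_t=d_2(p_{xx}+k^2p)+2b_2(1-V)p .
\]
The potential is integrable in time, so $p$ is bounded in $L^2$ for $t\ge1$. By Duhamel's formula, $p$ converges in $C^1$ to a multiple of $e_1$, locally uniformly in $v_0$. Thus $\alpha$ is continuous. If $w>0$ and $w'=e_1$, then the comparison principle gives $\alpha(w)>0$.

Given $v_0>0$, consider the data $(1-\lambda)v_0+\lambda w$. The state $1$ is exponentially stable under complex perturbations too. So the bound on $1-V$ persists for $\lambda$ in a complex neighborhood of $[0,1]$, where $V(t)$ is holomorphic in $\lambda$. Hence $\alpha$ is a holomorphic function of $\lambda$. It does not vanish at $\lambda=1$, so its zeros in $[0,1]$ are isolated. This proves density.
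\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} X.~Bai and M.~Winkler. Equilibration in a fully parabolic two-species chemotaxis system with competitive kinetics. \emph{Indiana Univ. Math. J.}, 65:553--583, 2016.

\bibitem{CC} R.~S. Cantrell and C.~Cosner. \emph{Spatial Ecology via Reaction-Diffusion Equations}. Wiley, 2003.

\bibitem{CCL} R.~S. Cantrell, C.~Cosner, and Y.~Lou. Advection-mediated coexistence of competing species. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 137:497--518, 2007.

\bibitem{CLL} X.~Chen, K.-Y. Lam, and Y.~Lou. Dynamics of a reaction-diffusion-advection model for two competing species. \emph{Discrete Contin. Dyn. Syst.}, 32:3841--3859, 2012.

\bibitem{CNT} E.~Cruz, M.~Negreanu, and J.~I. Tello. Asymptotic behavior and global existence of solutions to a two-species chemotaxis system with two chemicals. \emph{Z. Angew. Math. Phys.}, 69:107, 2018.

\bibitem{KWX} F.~Kong, J.~Wei, and L.~Xu. The existence and stability of spikes in the one-dimensional Keller--Segel model with logistic growth. \emph{J. Math. Biol.}, 86, 2023.

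\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva. \emph{Linear and Quasilinear Equations of Parabolic Type}. Amer. Math. Soc., 1968.

\bibitem{LY} G.~Li and Y.~Yao. Two-species competition model with chemotaxis: well-posedness, stability and dynamics. arXiv:2105.08272, 2021.

\bibitem{MYY} M.~Mizukami, T.~Yokota, and N.~Yoshimiya. Equilibration in a two-species--two-chemicals chemotaxis-competition system. \emph{Le Matematiche}, 76:171--191, 2021.

\bibitem{SKT} N.~Shigesada, K.~Kawasaki, and E.~Teramoto. Spatial segregation of interacting species. \emph{J. Theoret. Biol.}, 79:83--99, 1979.

\bibitem{STW} C.~Stinner, J.~I. Tello, and M.~Winkler. Competitive exclusion in a two-species chemotaxis model. \emph{J. Math. Biol.}, 68:1607--1626, 2014.

\bibitem{TMZL} X.~Tu, C.~Mu, P.~Zheng, and K.~Lin. Global dynamics in a two-species chemotaxis-competition system with two signals. \emph{Discrete Contin. Dyn. Syst.}, 38:3617--3636, 2018.

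\bibitem{WGY} Q.~Wang, C.~Gai, and J.~Yan. Qualitative analysis of a Lotka--Volterra competition system with advection. \emph{Discrete Contin. Dyn. Syst.}, 35:1239--1284, 2015.

\end{thebibliography}

\end{document}
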